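\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{assume}[theo]{Assumption}
\newtheorem{obs}[theo]{Observation}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exams}[theo]{Examples}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\eps{\varepsilon}
\newcommand\ph{\varphi}
\newcommand\dist{\operatorname{dist}}
\newcommand\av[1]{\langle #1\rangle}


\begin{document}
\title{Von Neumann norms on Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which unital Banach algebras have an equivalent unital algebra norm satisfying von Neumann's inequality. They are exactly those in which $n$-fold products, interlaced with a sum of a martingale transform and two paraproducts, grow at most exponentially in $n$. For commutative algebras the paraproducts can be omitted, and in general they cannot. It follows that the algebra of all bounded operators on a Banach space $X$ has such a norm if and only if $X$ is a UMD space. The proofs treat von Neumann's inequality as a closure property of the unit ball.
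\end{abstract}
\maketitle

\section{Introduction}
Von Neumann \cite{N} proved that $\|p(u)\|\leq\sup_{|z|\leq 1}|p(z)|$ for every polynomial $p$ and every contraction $u$ on a Hilbert space. The inequality makes sense in any unital Banach algebra, and it is a long-standing problem to characterize the algebras where it holds (see the introduction of \cite{Po}). Foia\c s \cite{F} showed that $B(X)$ with the operator norm satisfies it only if $X$ is a Hilbert space. Arazy \cite{A} studied the isometries of algebras satisfying it, and their relation to operator algebras is discussed in \cite{PS,BCK}. For polynomials without constant term the situation is understood: after Dixon's example \cite{D}, Paulsen, Popescu and Singh \cite{PPS} proved that every Banach algebra can be renormed to satisfy this weaker inequality. Quotients of uniform algebras and algebras of operators on Hilbert space were described up to isomorphism by Davie \cite{Da} and Varopoulos \cite{V}, through exponential bounds on iterated products. We know of no such description for the unital von Neumann inequality.

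This paper provides one. We show that a unital Banach algebra $A$ can be renormed to satisfy von Neumann's inequality if and only if
$$
\Big\|\int_0^1 f\,T(f\,T(\cdots T(f)\cdots))\Big\|\leq C^n\|f\|_\infty^n
$$
for some $C$. Here $f$ is an $A$-valued dyadic step function occurring $n$ times, and $T$ is a normalized sum of a martingale transform, a paraproduct and an adjoint paraproduct (see \ref{main}). If $A$ is commutative, martingale transforms suffice. A version with constant one describes the algebras which satisfy the inequality in their given norm (see \ref{isometric}). As an application, $B(X)$ can be renormed in this way precisely when $X$ is UMD (see \ref{umd}). This is the isomorphic counterpart of the theorem of Foia\c s, and it covers all closed unital algebras of operators on $L^p$ for $1<p<\infty$. The Wiener algebra has no such norm.

Our approach shares a viewpoint with Rosick\'y's discrete equational theories \cite{R}, where an enriched algebra is controlled by ordinary terms in its points. We regard a norm as a set of points closed under some operations, and we replace these operations by binary means whose terms are dyadic martingales. Several ideas are borrowed. Building a convex set from the values of all martingales is Burkholder's method \cite{B}. The operators $T$ and the stopping times are standard in dyadic harmonic analysis (see \cite{AHMTT}). Series like ours describe laminates in the theory of composites \cite{M}. Absorbing nonlinear terms into a loss in the linear term is the mechanism behind \cite{D,PPS}.

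\section{Background on discrete theories}
In a monoidal closed category, the points of an object are the morphisms into it from the monoidal unit, and copowers of the unit are called discrete. A theory is discrete in the sense of \cite{R} if all its operations come from operations of discrete arity. It is shown there that this happens exactly when the associated monad preserves maps which are surjective on points. The points of a free algebra are then represented by ordinary terms in the points of the generating object.

For Banach spaces and linear contractions, the points of a space form its closed unit ball and the discrete objects are the spaces $\ell_1(X)$. The triangle inequality, submultiplicativity and von Neumann's inequality all say that the set of points is closed under certain operations of discrete arity. To find a norm with these properties, one therefore has to show that the values of all terms at small arguments stay bounded. We take this language from \cite{R}. None of its theorems is needed in the proofs.

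\begin{assume}
In what follows, $A$ is a complex Banach algebra with a unit of norm $1$. A \textit{von Neumann norm} on $A$ is an equivalent submultiplicative norm, with $\|1\|=1$, which satisfies von Neumann's inequality.
\end{assume}

Let $\D$ be the open unit disc. For $\lambda\in\C$ and $a\in\D$ put
$$
\ph_\lambda(x)=x(1-\lambda x)^{-1},\qquad \psi_a(x)=(x+a)(1+\bar ax)^{-1}.
$$
Then $\ph_\lambda\ph_\mu=\ph_{\lambda+\mu}$ near $0$, the map $\ph_\lambda$ is $4$-Lipschitz on the ball $|\lambda|\|x\|\leq\frac12$, and
\begin{equation}\label{affine}
\psi_a(x)=a+(1-|a|^2)\ph_{-\bar a}(x).
\end{equation}
The automorphisms of $\D$ are the maps $z\mapsto\psi_a(\theta z)$ with $|\theta|=1$. Their Taylor series converge in a neighbourhood of $\overline\D$, so they map the closed unit ball of a von Neumann norm onto itself. The converse is also well known, and we need it in the following form.

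\begin{lemma}\label{points}
Let $S\subseteq A$ be a bounded neighbourhood of $0$ whose elements have their spectra in $\D$. If $S$ is closed under midpoints, products and automorphisms of $\D$, then $\overline S$ is the closed unit ball of a von Neumann norm.
\end{lemma}
\begin{proof}
The set $\overline S$ is absolutely convex, closed under products, and contains $1=\lim_{a\to1}\psi_a(0)$. So it is the ball of an equivalent unital algebra norm. Let $p$ be a polynomial with $|p|\leq1$ on $\D$ and let $u\in S$. By Carath\'eodory's theorem \cite[Theorem I.2.1]{G}, $p$ is a locally uniform limit in $\D$ of finite Blaschke products $B_j$. We have $B_j(u)\in\overline S$ and $B_j(u)\to p(u)$. Hence $p(S)\subseteq\overline S$, and $p(\overline S)\subseteq\overline S$ by continuity.
\end{proof}

\section{Means}
For a scalar square matrix $Q$ and a small matrix $F$ over $A$, put $V_Q(F)=F(1-QF)^{-1}$. If $P$ and $J$ are scalar matrices of suitable sizes then, near $F=0$,
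\begin{equation}\label{V}
V_{Q+Q'}(F)=V_Q(V_{Q'}(F)),\qquad P\,V_{JQP}(F)\,J=V_Q(PFJ).
\end{equation}
The first formula follows from $(1-QV_{Q'}(F))(1-Q'F)=1-(Q+Q')F$. The second holds term by term in the geometric series.

A \textit{coefficient} is a scalar matrix
$$
R=\begin{pmatrix}0&\tau'\\ \tau&\lambda\end{pmatrix}.
$$
We write $|R|=|\lambda|+|\tau|+|\tau'|$ and $k(R)=|\tau|^2+|\tau'|^2$. We call $R$ \textit{symmetric} if $\tau=\tau'$, and $E$ is the coefficient with $\lambda=1$ and $\tau=\tau'=0$. For a pair $u=(u_1,u_2)$ in $A$, let $\|u\|=\max\|u_i\|$ and
$$
m=m(u)=\frac{u_1+u_2}2,\qquad d=d(u)=\frac{u_1-u_2}2,\qquad W(u)=\begin{pmatrix}m&d\\ d&m\end{pmatrix}.
$$

\begin{defi}
For $|R|\|u\|\leq\frac14$, the \textit{mean} $M_R(u)$ is the upper left entry of $V_R(W(u))$. Its quadratic part is
$$
q_R(u)=\tau\,dm+\tau'\,md+\lambda\,d^2.
$$
\end{defi}

\begin{lemma}\label{means}
\begin{enumerate}
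\item $M_R$ is $8$-Lipschitz, $\|M_R(u)\|\leq4\|u\|$ and $M_R(ru)=rM_{rR}(u)$.
\item $\|M_R(u)-m(u)-q_R(u)\|\leq16|R|^2\|u\|^3$.
\item If $(|R|+|\mu|)\|u\|\leq\frac1{20}$ then
$$
\ph_\mu(M_{R+\mu E}(u))=M_R(\ph_\mu(u_1),\ph_\mu(u_2)).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
In the maximal row sum norm, $\|W(u)\|\leq2\|u\|$ and $\|R\|\leq|R|$. So (1) and (2) follow from the geometric series and from
$$
V_R(W)-V_R(W')=(1-WR)^{-1}(W-W')(1-RW')^{-1}.
$$
For (3), write $R+\mu E=-\mu(1-E)+R+\mu1$ and use \eqref{V}. Since $W(u)$ is conjugate to $\operatorname{diag}(u_1,u_2)$ by a fixed scalar matrix, $V_{\mu1}$ applies $\ph_\mu$ to $u_1$ and $u_2$. The map $V_{-\mu(1-E)}$ applies $\ph_{-\mu}$ to the upper left entry. This gives (3) near $0$, and both sides are holomorphic on the stated ball.
\end{proof}

\begin{defi}
A \textit{stable ball} is a closed bounded neighbourhood $K$ of $0$, invariant under unimodular scalars, for which there are $\eps,c>0$ such that $M_R(u)$ is defined and
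$$
\dist(M_R(u),K)\leq c\,k(R)
$$
whenever $u\in K^2$ and $|R|\leq\eps$. If this is required only for symmetric $R$, we speak of a \textit{symmetrically stable ball}.
\end{defi}

Taking $R=0$, we see that $K$ is convex. Both notions are unchanged when the norm of $A$ is replaced by an equivalent algebra norm.

\begin{lemma}\label{twist}
Assume that the norm of $A$ satisfies von Neumann's inequality. Let $v=(v_1,v_2)$ with $\|v\|\leq1$, and put $m=m(v)$, $d=d(v)$. Then, for all scalars $\sigma_0,\sigma_1,\sigma_2$,
$$
\|m+\sigma_0d+\sigma_1dm+\sigma_2md\|\leq1+9(|\sigma_0|+|\sigma_1|+|\sigma_2|)^2.
$$
\end{lemma}
\begin{proof}
Let $\ell\in A^*$ with $\|\ell\|\leq1$, and put $\gamma=1-|\ell(m)|$. Since $1-\gamma+6\sigma\sqrt\gamma\leq1+9\sigma^2$, it is enough to bound $|\ell(d)|$, $|\ell(dm)|$ and $|\ell(md)|$ by $6\sqrt\gamma$. The inequalities $|\ell(m)\pm\ell(d)|\leq1$ give $|\ell(d)|^2\leq2\gamma$.

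If $G(z)=g_1z+g_2z^2+\cdots$ maps $\D$ holomorphically into the unit ball of $A$, then the Schwarz--Pick lemma for $\ell(G(z))/z$ yields
$$
|\ell(g_2)|\leq1-|\ell(g_1)|^2\leq2(1-|\ell(g_1)|).
$$
Let $0<t\leq\frac12$. For $G(z)=\frac12(\psi_t(zv_1)+\psi_{-t}(zv_2))$ we have
$$
g_1=(1-t^2)m,\qquad g_2=-t(1-t^2)(dm+md).
$$
Hence $|\ell(dm+md)|\leq\frac83(\gamma/t+t)$.

Next put $a=1-t$ and $G(z)=\psi_{-a^2}(\psi_a(zv_1)\psi_a(zv_2))$. Then
$$
g_1=\frac{2a}{1+a^2}\,m,\qquad g_2=\frac{1-a^2}{1+a^2}\,v_1v_2+h,
$$
where $h$ is a linear combination of $v_1^2+v_2^2$ and $m^2$. The factor in $g_1$ is at least $1-t^2$ and the factor in $g_2$ is at least $t$. Interchange $v_1$ and $v_2$ and subtract the two values of $g_2$. Since $v_1v_2-v_2v_1=2(dm-md)$, we get $|\ell(dm-md)|\leq2(\gamma/t+t)$.

Thus $|\ell(dm)|$ and $|\ell(md)|$ are at most $\frac73(\gamma/t+t)$. Take $t=\frac12\sqrt\gamma$, or let $t\to0$ if $\gamma=0$.
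\end{proof}

\begin{propo}\label{necessary}
The closed unit ball $K$ of a von Neumann norm is stable.
\end{propo}
\begin{proof}
We work in this norm. Let $u\in K^2$ and $|R|\leq\frac1{100}$, and write $R=R_0+\lambda E$ where $R_0$ has zero diagonal. Put $s=1-|\lambda|^2$ and $\chi(x)=sx-\bar\lambda$. By \eqref{affine}, $\chi\ph_\lambda=\psi_{-\bar\lambda}$, and this maps $K$ onto $K$. Let $w_i=\ph_\lambda(u_i)$ and $v_i=\chi(w_i)\in K$, and let $m=m(v)$, $d=d(v)$. Then $m(w)=(m+\bar\lambda)/s$ and $d(w)=d/s$. Following \ref{means}(2) and (3),
\begin{align*}
\chi\ph_\lambda(M_R(u))&=\chi(M_{R_0}(w))\\
&=m+s^{-1}\big(\tau\,dm+\tau'md+(\tau+\tau')\bar\lambda d\big)+O(k(R))
\end{align*}
with an absolute constant. By \ref{twist}, this element is within $O(k(R))$ of $K=\chi\ph_\lambda(K)$. It remains to apply $\ph_{-\lambda}\chi^{-1}$, which is uniformly Lipschitz on the bounded set involved.
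\end{proof}

\begin{propo}\label{sufficient}
If $A$ has a stable ball then it has a von Neumann norm. If $A$ is commutative, a symmetrically stable ball is enough.
\end{propo}
\begin{proof}
Let $K$ be the given ball, with constants $\eps$ and $c$, and let $\delta>0$ be the radius of a closed ball around $0$ contained in $K$. Put $L=rK$, where $r>0$ is small. The constants in $O(\cdot)$ will depend only on $K$, $\eps$ and $c$, and $r$ is chosen after all of them. We will apply \ref{points} to
$$
S=\bigcup_{a\in\D}\psi_a(L).
$$
For small $r$, this is a bounded neighbourhood of $0$ whose elements have spectra in $\D$. It is closed under automorphisms of $\D$ because $L$ is invariant under rotations. Writing $L_\lambda=\ph_\lambda(L)$, we have
\begin{equation}\label{slice}
\psi_a(L)=a+(1-|a|^2)L_{-\bar a}.
\end{equation}

I. Let $|\lambda|\leq1$. The set $L_\lambda$ is closed, its elements are $O(r)$, and it contains the ball of radius $\delta r/2$. Consider $x\in L^2$, $w_i=\ph_\lambda(x_i)$ and $|R|\leq4$. By \ref{means}(1) and stability,
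$$
\dist(M_{R+\lambda E}(x),L)\leq cr^3k(R).
$$
Hence \ref{means}(2) and (3) give
\begin{equation}\label{near}
\dist(m(w)+q_R(w),L_\lambda)=O(|R|^2r^2).
\end{equation}
The case $R=0$ shows that $L_\lambda$ is convex.

Suppose now that $\alpha_1,\alpha_2,\kappa\geq0$ have sum $1$, put $\alpha=\min(\alpha_1,\alpha_2)$, and assume that
\begin{equation}\label{form}
\begin{gathered}
y=\alpha_1w_1+\alpha_2w_2+2\alpha\,q_R(w)+O(\kappa r^2),\\
|R|\leq4,\qquad\alpha|R|^2\leq64\kappa.
\end{gathered}
\end{equation}
We claim that $y\in L_\lambda$. Indeed, by \eqref{near},
$$
y=(\alpha_1-\alpha)w_1+(\alpha_2-\alpha)w_2+2\alpha w'+\kappa e
$$
where $w'\in L_\lambda$ and $e=O(r^2)$. For small $r$ we have $\|e\|\leq\delta r/2$. So $y$ is a convex combination of elements of $L_\lambda$.

II. We show that $S$ is closed under midpoints. Let $a_1,a_2\in\D$ and $x_1,x_2\in L$. Put
$$
a=\frac{a_1+a_2}2,\qquad\zeta=\frac{\bar a_1-\bar a_2}2,\qquad\lambda=-\bar a,\qquad s=1-|a|^2
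$$
and $w_i=\ph_\lambda(x_i)$. By \eqref{affine}, the midpoint of $\psi_{a_1}(x_1)$ and $\psi_{a_2}(x_2)$ is $a+sy$, where
$$
y=\alpha_1\ph_{-\zeta}(w_1)+\alpha_2\ph_\zeta(w_2),\qquad\alpha_i=\frac{1-|a_i|^2}{2s}.
$$
Here $\kappa=1-\alpha_1-\alpha_2=|\zeta|^2/s$. Thus $|\zeta|^2\leq\kappa$ and $|\zeta||\alpha_1-\alpha_2|\leq2\kappa$. Since $\ph_\zeta(w_i)=w_i+\zeta w_i^2+O(|\zeta|^2r^3)$, and likewise for $-\zeta$,
$$
y=\alpha_1w_1+\alpha_2w_2-\alpha\zeta(w_1^2-w_2^2)+O(\kappa r^2).
$$
With $m=m(w)$ and $d=d(w)$, we have $w_1^2-w_2^2=2(dm+md)$. So \eqref{form} holds for the symmetric coefficient with $\tau=\tau'=-\zeta$ and zero diagonal. By I and \eqref{slice}, $a+sy\in S$.

III. We show that $S$ contains $\psi_{a_1}(x_1)\psi_{a_2}(x_2)$. Since $\psi_{\theta a}(x)=\theta\psi_a(\bar\theta x)$ for $|\theta|=1$, we can assume that $a_1,a_2\in[0,1)$. Put
$$
a=a_1a_2,\quad t=1-a,\quad s=1-a^2,\quad s_i=1-a_i^2,\quad\zeta_i=a_i-a\in[0,t],
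$$
and let $\lambda=-a$, $w_i=\ph_\lambda(x_i)$ and $y_i=\ph_{-\zeta_i}(w_i)$. By \eqref{affine}, the product is $a+sy$, where
$$
y=\alpha_1y_1+\alpha_2y_2+\beta y_1y_2,\qquad\alpha_1=\frac{a_2s_1}s,\quad\alpha_2=\frac{a_1s_2}s,\quad\beta=\frac{s_1s_2}s.
$$
A direct calculation gives, for $\{i,j\}=\{1,2\}$,
$$
\kappa=1-\alpha_1-\alpha_2=\frac{(1-a_1)(1-a_2)}{1+a},\qquad\beta t\leq4\kappa,\qquad\alpha_i\zeta_i=\frac{\beta a}{1+a_j}.
$$
Moreover, $|a/(1+a_j)-\frac12|\leq t$. Consequently $\alpha_i\zeta_i^2$, $\beta\zeta_i$ and $|\alpha_i\zeta_i-\beta/2|$ are all at most $4\kappa$. Expanding $y_i=w_i-\zeta_iw_i^2+O(\zeta_i^2r^3)$, we obtain
$$
y=\alpha_1w_1+\alpha_2w_2+\beta\big(w_1w_2-\tfrac12w_1^2-\tfrac12w_2^2\big)+O(\kappa r^2).
$$
The bracket equals $dm-md-2d^2$.

If $t\geq\frac12$ then $\beta\leq8\kappa$, and \eqref{form} holds with $R=0$. If $t<\frac12$ then $\alpha_it\geq\alpha_i\zeta_i\geq\beta/4$, so $\beta\leq4\alpha t$. We take
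$$
R=\frac\beta{2\alpha}\begin{pmatrix}0&-1\\1&-2\end{pmatrix}.
$$
Then $|R|=2\beta/\alpha\leq8t\leq4$ and $\alpha|R|^2=2\beta|R|\leq16\beta t\leq64\kappa$, so \eqref{form} holds again. In both cases $a+sy\in S$, and \ref{points} applies.

If $A$ is commutative then $dm=md$, and the last coefficient can be replaced by $-(\beta/\alpha)E$. Only symmetric coefficients then occur in the proof.
\end{proof}

\section{Dyadic terms}
A term in the binary operations $M_R$ is a finite binary tree with coefficients at its inner vertices. We are going to compute its value.

Let $I$ and $J$ range over the dyadic subintervals of $[0,1)$. Denote the left and right halves of $I$ by $I_1$ and $I_2$, and put $h_I=1_{I_1}-1_{I_2}$. For a function $g$, let $\av g_I$ be its average over $I$ and let $\Delta_Ig=\av{gh_I}_I$. A \textit{step function} is a function which is constant on the dyadic intervals of some fixed length.

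\begin{defi}\label{dyadic}
A \textit{dyadic operator} $T$ is given by coefficients $R_I$, with entries $\lambda_I,\tau_I,\tau'_I$, almost all of them zero. It acts on vector-valued step functions by
$$
Tg=\sum_I\big(\lambda_I\,\Delta_Ig\;h_I+\tau_I\,\av g_I\,h_I+\tau'_I\,\Delta_Ig\;1_I\big).
$$
Put $k_I=k(R_I)$. We say that $T$ is
\begin{enumerate}
\item \textit{admissible} if $|\lambda_I|\leq1$ and $\sum_{J\subseteq I}k_J|J|\leq|I|$ for every $I$,
\item \textit{tame} if it is admissible and the functions $\sum_Ik_I1_I$ and $|\sum_I\tau_Ih_I|$ are bounded by $5$,
\item \textit{symmetric} if all $R_I$ are symmetric, and
\item a \textit{martingale transform} if $|\lambda_I|\leq1$ and $k_I=0$ for every $I$.
\end{enumerate}
\end{defi}

The second and the third summand form a paraproduct and an adjoint paraproduct, and (1) says that their symbols are normalized in dyadic BMO. For admissible $T$ we have $k_I\leq1$ and $|R_I|\leq3$.

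We identify an $A$-valued step function $f$ with the operator of left multiplication by $f$. Thus $(fT)^{n-1}f=f\,T(f\,T(\cdots f))$ has $n$ factors $f$. We put
$$
\Phi_T(f)=\sum_{n\geq1}\int_0^1(fT)^{n-1}f,
$$
which converges for small $f$. For a dyadic interval $I$, let $T_I$ be the part of $T$ indexed by the intervals $J\subseteq I$, and let
$$
u_I(z)=\sum_{n\geq1}z^n\av{(fT_I)^{n-1}f}_I.
$$
This is a holomorphic germ at $z=0$, and $u_{[0,1)}(z)=\Phi_T(zf)$. We say that $N$ is a \textit{resolution} for $(T,f)$ if $f$ is constant on the dyadic intervals of length $2^{-N}$ and $R_J=0$ for $|J|\leq2^{-N}$. In this case $u_I(z)=z\av f_I$ for $|I|=2^{-N}$.

\begin{lemma}\label{recursion}
For every $I$, we have $u_I=M_{R_I}(u_{I_1},u_{I_2})$ near $z=0$.
\end{lemma}
\begin{proof}
On step functions on $I$ of a fixed fine resolution, $f$ acts as a diagonal matrix over $A$ and $T_I$ as a scalar matrix. Let $Pg=(\av g_I,\Delta_Ig)$ and $P'(a,b)=a1_I+bh_I$. Then $T_I=P'R_IP+T'$, where $T'=T_{I_1}+T_{I_2}$. The element $u_I(z)$ is the upper left entry of $PV_{T_I}(zf)P'$. By \eqref{V}, this matrix equals $V_{R_I}(PV_{T'}(zf)P')$. Since $V_{T'}(zf)$ acts on the two halves separately, $PV_{T'}(zf)P'=W(u_{I_1}(z),u_{I_2}(z))$.
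\end{proof}

So $\Phi_T(f)$ is the value of the term with coefficients $R_I$ at the points $f(x)$.

\begin{defi}
A class of dyadic operators is \textit{controlled} in $A$ if there is $C\geq1$ such that
\begin{equation}\label{control}
\Big\|\int_0^1(fT)^{n-1}f\Big\|\leq C^n\|f\|_\infty^n
\end{equation}
for all $T$ in the class, all $A$-valued step functions $f$ and all $n\geq1$.
\end{defi}

\begin{obs}\label{cauchy}
By Cauchy's estimates, a class is controlled as soon as there are $\delta,\rho>0$ with the following property. For every $T$ in the class and $\|f\|_\infty\leq\delta$, the germ $\Phi_T(zf)$ extends to a holomorphic function on $\D$ bounded by $\rho$.
\end{obs}

\begin{lemma}\label{stopping}
If tame operators are controlled then admissible operators are controlled. The same holds with ``symmetric'' added on both sides.
\end{lemma}
\begin{proof}
Let $C$ be the constant for tame operators, and choose $r>0$ with $Cr<1$ and $\sum_{n\geq2}(Cr)^n\leq r/4$. Let $T$ be admissible, let $\|f\|_\infty\leq r/2$, and let $N$ be a resolution. We prove, by induction on $|I|\geq2^{-N}$, that $u_I$ extends to a holomorphic function on $\D$ bounded by $r$. This is clear for $|I|=2^{-N}$.

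Let $|I|>2^{-N}$. The \textit{stopping intervals} are the maximal $J\subsetneq I$ on which
$$
\sum_{J\subsetneq J'\subseteq I}k_{J'}>4\qquad\text{or}\qquad\Big|\sum_{J\subsetneq J'\subseteq I}\tau_{J'}h_{J'}\Big|>4.
$$
They have length at least $2^{-N}$. Let $T^\circ$ be the part of $T_I$ indexed by the intervals not contained in any stopping interval. Every summand above has modulus at most $1$, so $T^\circ$ is tame after rescaling $I$ to $[0,1)$. It is symmetric if $T$ is.

By admissibility, $\int\sum k_{J'}1_{J'}\leq|I|$ and $\int|\sum\tau_{J'}h_{J'}|^2\leq|I|$, where the sums run over the indices of $T^\circ$. By Chebyshev's inequality, the stopping intervals have total length at most $(\frac14+\frac1{16})|I|\leq\frac12|I|$.

Let $g(z)$ be the step function on $I$ which equals $u_J(z)$ on every stopping interval $J$ and $zf$ elsewhere. Repeated use of \ref{recursion} shows that
$$
u_I(z)=\sum_{n\geq1}\av{(g(z)T^\circ)^{n-1}g(z)}_I
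$$
near $0$, because both sides are obtained from the same values by the same means. By the induction hypothesis, $g$ is holomorphic on $\D$ and $\|g(z)\|_\infty\leq r$. So the series converges uniformly on $\D$. Its first term has norm at most $\frac12r+\frac12\cdot\frac r2$, and the remaining terms contribute at most $r/4$. This completes the induction, and \ref{cauchy} applies.
\end{proof}

\begin{lemma}\label{symmetric}
If martingale transforms are controlled then symmetric admissible operators are controlled.
\end{lemma}
\begin{proof}
By \ref{stopping}, we can take $T$ symmetric and tame. Let $N$ be a resolution for $(T,f)$ and put $b=\sum_I\tau_Ih_I$, so that $|b|\leq5$. If $g$ is constant on the dyadic intervals of length $2^{-N}$, the product rule for martingales gives
$$
bg=\sum_{|I|>2^{-N}}\big(\av b_I\,\Delta_Ig\;h_I+\tau_I\,\av g_I\,h_I+\tau_I\,\Delta_Ig\;1_I\big).
$$
Hence $Tg=bg+6T'g$, where $T'$ is the martingale transform with the entries $(\lambda_I-\av b_I)/6$ for $|I|>2^{-N}$. By \eqref{V},
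$$
\Phi_T(zf)=\tfrac16\Phi_{T'}\big(6zf(1-zbf)^{-1}\big)
$$
near $0$. Let $C$ be the constant for martingale transforms. If $\|f\|_\infty\leq1/(24C)$, the right-hand side converges uniformly on $\D$ and is bounded by $1$. Now use \ref{cauchy}.
\end{proof}

\begin{propo}\label{terms}
The algebra $A$ has a stable ball if and only if admissible operators are controlled in $A$. If symmetric admissible operators are controlled then $A$ has a symmetrically stable ball.
\end{propo}
\begin{proof}
I. Let $K$ be a stable ball and let $\|\cdot\|_K$ be the equivalent norm with unit ball $K$. Since $M_R(u)=rM_{rR}(u/r)$ and $k(rR)=r^2k(R)$, there is $r_0>0$ such that
$$
\|M_R(u)\|_K\leq(1+k(R))\,r\qquad\text{whenever }\|u_i\|_K\leq r\leq r_0,\ |R|\leq3.
$$
Let $T$ be tame and let $\|f(x)\|_K\leq e^{-5}r_0$ for all $x$. By \ref{recursion} and induction on $|I|$, every $u_I$ extends holomorphically to $\D$ and satisfies
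$$
\|u_I(z)\|_K\leq e^{-5}r_0\exp\Big(\max_{x\in I}\sum_{x\in J\subseteq I}k_J\Big)\leq r_0.
$$
Following \ref{cauchy} and \ref{stopping}, admissible operators are controlled.

II. Assume that \eqref{control} holds for admissible operators and put $\delta=1/(4C)$. Let $K$ be the closure of the set of values
$$
K_0=\{\Phi_T(f)\mid T\text{ admissible},\ \|f\|_\infty\leq\delta\}.
$$
It contains the ball of radius $\delta$ and lies in the ball of radius $\frac12$. It is invariant under rotations, since $\theta\Phi_T(f)=\Phi_{\bar\theta T}(\theta f)$ for $|\theta|=1$.

Put $\sigma(T)=\sum_Jk_J|J|$. Consider two pairs $(T_1,f_1)$ and $(T_2,f_2)$ as in the definition of $K_0$, and a coefficient with $|R|\leq\frac12$. Rescale the pairs to the two halves of $[0,1)$ and put $R_{[0,1)}=R$. The resulting pair $(T,f)$ satisfies
$$
\sigma(T)=k(R)+\tfrac12\big(\sigma(T_1)+\sigma(T_2)\big),
$$
and $T$ is admissible provided that $\sigma(T)\leq1$. In this case, \ref{recursion} and analytic continuation in $z$ give
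$$
\Phi_T(f)=M_R(\Phi_{T_1}(f_1),\Phi_{T_2}(f_2)).
$$

Let $x\in K_0$. Start from the zero pair and combine it $j$ times with a pair representing $x$, always using $R=0$. This represents $(1-2^{-j})x$ by an operator with $\sigma\leq1-2^{-j}$.

Now let $u\in K_0^2$ and $|R|\leq\frac12$. If $k(R)=0$, we have just seen that $M_R(u)\in K_0$. Otherwise choose $j$ with $k(R)\leq2^{-j}<2k(R)$. Then $M_R((1-2^{-j})u)\in K_0$, and \ref{means}(1) yields $\dist(M_R(u),K)\leq8k(R)$. By continuity, this holds for all $u\in K^2$.

If $K_0$ is formed from symmetric operators and $R$ is symmetric, the same constructions stay within symmetric operators. This proves the last statement.
\end{proof}

\section{Von Neumann norms}

\begin{theo}\label{main}
The following conditions are equivalent for a unital Banach algebra $A$:
\begin{enumerate}
\item $A$ has a von Neumann norm,
\item $A$ has a stable ball,
\item there is $C$ such that \eqref{control} holds for all admissible dyadic operators.
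\end{enumerate}
If $A$ is commutative, they are also equivalent to
\begin{enumerate}
\item[(4)] there is $C$ such that \eqref{control} holds for all martingale transforms.
\end{enumerate}
\end{theo}
\begin{proof}
The equivalence of (1) and (2) is given by \ref{necessary} and \ref{sufficient}, and that of (2) and (3) by \ref{terms}. Clearly (3) implies (4). If (4) holds then $A$ has a symmetrically stable ball, by \ref{symmetric} and \ref{terms}. For commutative $A$, this implies (1) by \ref{sufficient}.
\end{proof}

\begin{exams}
(1) The Wiener algebra $\ell_1(\mathbb Z)$ has no von Neumann norm. Let $f$ be the point mass at $2^j$ on the $j$-th dyadic interval of length $2^{-N}$. Let $T$ be the martingale transform with $\lambda_I=(-1)^l$ for $|I|=2^{-l}$, $l<N$. Its kernel is $H(x,y)=\sum_I\lambda_I|I|^{-1}h_I(x)h_I(y)$. Since $2^i+2^j$ determines $\{i,j\}$ and $H$ is symmetric, $\|\int fTf\|=\iint|H|$. For $l<N$, the pairs $(x,y)$ whose smallest common dyadic interval has length $2^{-l}$ form a set of measure $2^{-l-1}$. On this set $|H|=|\frac13-\frac43(-2)^l|\geq2^l$. So $\|\int fTf\|\geq N/2$, and \eqref{control} fails for $n=2$.

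(2) Without commutativity, (4) does not imply (1). Let $A$ be the $\ell_1$-sum $\C1\oplus\ell_1\oplus\C e$, where the unit vectors of $\ell_1$ multiply by $e_ie_j=\operatorname{sgn}(j-i)e$ and $e$ annihilates $\ell_1\oplus\C e$.

Let $T$ be a martingale transform. Split each factor $f$ in $\int(fT)^{n-1}f$ into its scalar and non-scalar part. Terms with three or more non-scalar factors vanish. The terms with two non-scalar factors have sum zero: reversing the order of the factors changes the sign, because $T$ has a symmetric kernel and non-scalar parts anticommute. The remaining $n+1$ terms have norm at most $\|f\|_\infty^n$ each, because $T$ is a contraction on the scalar space $L^2$. So (4) holds with $C=2$.

Now let $f=e_j$ on the $j$-th dyadic interval of length $2^{-N}$. Put $\tau_I=N^{-1/2}$ for $|I|>2^{-N}$ and let all other entries be zero. This operator $T$ is admissible. Since $\Delta_If\cdot\av f_I=e/2$ for these $I$,
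$$
\int_0^1fTf=\sum_I\tau_I|I|\,\Delta_If\cdot\av f_I=\tfrac12\sqrt N\,e.
$$
So (3) fails.
\end{exams}

For the given norm, the corresponding statement is elementary and needs no paraproducts.

\begin{propo}\label{isometric}
The norm of $A$ satisfies von Neumann's inequality if and only if $\Phi_T(f)$ converges and has norm at most $1$ for all martingale transforms $T$ and all step functions with $\|f\|_\infty<1$.
\end{propo}
\begin{proof}
I. Assume von Neumann's inequality. For $|\lambda|<1$, the map
$$
u\mapsto\psi_{\bar\lambda}\big(\tfrac12\psi_{-\bar\lambda}(u_1)+\tfrac12\psi_{-\bar\lambda}(u_2)\big)
$$
preserves the unit ball. It agrees with $M_{\lambda E}$ near $0$, by \eqref{affine} and \ref{means}(3). Choose $\|f\|_\infty<t<1$. By \ref{recursion}, the germ $\Phi_T(zf)=t\,\Phi_{tT}(zf/t)$ extends holomorphically to a disc of radius greater than $1$, with values in the unit ball. Its Taylor series therefore converges at $z=1$.

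II. Conversely, let $S$ be the open unit ball and let $u\in S^2$. Take $f$ with the values $u_1,u_2$ on the two halves of $[0,1)$, and let $R_{[0,1)}=E$ be the only nonzero coefficient of $T$. By the Schwarz lemma, $\Phi_T(f)\in S$. By \ref{recursion}, \ref{means}(3) and analytic continuation, $\ph_1(\Phi_T(f))$ is the midpoint of $\ph_1(u_1)$ and $\ph_1(u_2)$.

Hence the image $\Omega$ of $S$ under the Cayley transform $1+2\ph_1$ is open and convex. It contains the scalars with positive real part, and it is closed under $w\mapsto w^{-1}$ because $S=-S$. By convexity and openness, it is closed under $w\mapsto pw+it$ for $0<p<1$ and $t\in\mathbb R$. Every automorphism of the right half-plane is a composition of these maps and the inversion. So $S$ is closed under automorphisms of $\D$, and \ref{points} applies.
\end{proof}

\section{Algebras of operators}
Recall that a Banach space $X$ is \textit{UMD} if martingale transforms are uniformly bounded on $L^2([0,1);X)$. The dual of a UMD space is UMD, and $L^p$ is UMD for $1<p<\infty$ (see \cite{HNVW}). We need two further results.

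The first is Bourgain's paraproduct estimate (see \cite{FW}). If $X$ is UMD and $\sum_{J\subseteq I}|\tau_J|^2|J|\leq|I|$ for all $I$, then the operator $g\mapsto\sum_I\tau_I\av g_Ih_I$ is bounded on $L^2([0,1);X)$ by a constant depending only on $X$.

The second is due to Kalton, Konyagin and Vesel\'y \cite[Section 2]{KKV}. Let $Z$ be a real Banach space, let $G:Z\to Z^*$ be a bounded symmetric operator and put $q(z)=\av{Gz,z}$. If $q$ is a difference of two continuous convex functions on a convex neighbourhood of $0$, then $G$ is a UMD-operator. In particular, if $G$ is an isomorphic embedding then $Z$ is UMD.

\begin{theo}\label{umd}
The following conditions are equivalent for a nonzero complex Banach space $X$:
\begin{enumerate}
\item $X$ is UMD,
\item $B(X)$ has a von Neumann norm,
\item some closed unital subalgebra of $B(X)$ containing the operators of finite rank has a von Neumann norm.
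\end{enumerate}
\end{theo}
\begin{proof}
(1)$\to$(2). By the paraproduct estimate for $X$ and $X^*$, there is $C\geq1$ bounding the norm of every admissible operator on $L^2([0,1);X)$. A step function $f$ with values in $B(X)$ acts on this space with norm at most $\|f\|_\infty$. Applying $(fT)^{n-1}f$ to a constant function and integrating, we get \eqref{control}. Now use \ref{main}.

(2)$\to$(3) is trivial.

(3)$\to$(1). Choose $x_0\in X$ and $x_0^*\in X^*$ with $x_0^*(x_0)=1$. Let $Y=\ker x_0^*$ and identify $Y^*$ with the functionals vanishing at $x_0$. For $z=(y,y^*)$ in $Z=Y\oplus Y^*$, define a finite rank operator by
$$
u(z)x=x_0^*(x)\,y+y^*(x)\,x_0.
$$
The map $u$ is bounded and linear, and $x_0^*(u(z)^2x_0)=y^*(y)$. Put $q(z)=\operatorname{Re}y^*(y)$.

For a martingale transform, $\int fTf=\sum_I\lambda_I|I|(\Delta_If)^2$. Apply \ref{main} with $n=2$, $f=u\circ g$ and suitable signs $\lambda_I$. We get a constant $C'$ such that
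$$
\sum_I|I|\,|q(\Delta_Ig)|\leq C'
$$
for all $Z$-valued step functions with $\|g\|_\infty\leq1$. For $z$ in the open unit ball of $Z$, let $-\chi(z)$ be the supremum of these sums over all such $g$ with $\int g=z$. The function $\chi$ is bounded. Placing two step functions on the two halves of $[0,1)$ gives
$$
\frac{\chi(z_1)+\chi(z_2)}2-\chi\Big(\frac{z_1+z_2}2\Big)\geq\Big|q\Big(\frac{z_1-z_2}2\Big)\Big|.
$$
So $\chi$ and $\chi+q$ are bounded and midpoint convex, hence convex and continuous. The symmetric operator generating $q$ on the real space $Z$ is an isomorphic embedding. By \cite{KKV}, $Z$ is UMD, and so are $Y$ and $X$.
\end{proof}

\begin{rem}
(1) A von Neumann norm restricts to closed unital subalgebras. So every closed unital algebra of operators on $L^p$, $1<p<\infty$, has one. This includes the algebra of Fourier multipliers on $L^p(\mathbb R)$.

(2) There is no conflict with \cite{F}, because the new norm on $B(X)$ need not be an operator norm for any renorming of $X$.

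(3) The class described in \ref{main} is larger than the class of operator algebras on Hilbert space. In an algebra isomorphic to one of the latter, every bilinear form $(a,b)\mapsto\ell(ab)$ with $\ell$ bounded factors through a Hilbert space. In $B(X)$, the duality between $Y^*$ and $Y$ is a restriction of such a form, and this forces $X$ to be isomorphic to a Hilbert space.
\end{rem}

\end{document}
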